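\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tG}{\widetilde{\Gamma}}

\title{A degree recurrence for involutions fixing a cubic hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of J.~Blanc: the involutions of $\p^n$ associated to points of a cubic hypersurface generate a free product of pseudo-automorphisms, whose elements have dynamical degree $>1$ unless they are conjugate to a word in two generators. The free product structure and the degree growth both follow from one recurrence on integers.

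We also give a short proof of the second theorem of Blanc's article, which answers a question of E.~Bedford.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$, in dimension $n\ge 2$. A birational map $\varphi$ of $\p^n$ is given by forms of a common degree $\deg(\varphi)$ with no common factor. The growth of this degree under iteration is measured by the \emph{dynamical degree}
$$\lim_{m\to\infty}\deg(\varphi^m)^{1/m},$$
which depends only on the conjugacy class of $\varphi$. A birational self-map of a variety is a \emph{pseudo-automorphism} if it restricts to an isomorphism between open subsets whose complements have codimension $\ge 2$. We say that a birational self-map \emph{fixes pointwise} a hypersurface if it is the identity on a dense open subset of that hypersurface.

Blanc \cite{Bla13} obtained large groups of pseudo-automorphisms from the following involutions, which go back to Gizatullin \cite{Giz}.

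\begin{defi}\label{Def:Sigma}
Let $p$ be a smooth point of a cubic hypersurface $Q\subset\p^n$. A general line through $p$ meets $Q$ in two further points. We denote by $\sigma_{p,Q}$ the birational map that acts on this line as the involution having these two fixed points. We denote by $\Gamma_p$ the intersection of $Q$ with the polar quadric of $p$. A point $x\ne p$ of $Q$ lies on $\Gamma_p$ exactly when the line joining it to $p$ is tangent to $Q$ at $x$.
\end{defi}

\begin{theo}[Blanc]\label{Thm:Main}
Let $p_1,\dots,p_k$ be distinct smooth points of a normal cubic hypersurface $Q\subset\p^n$. Write $\sigma_i=\sigma_{p_i,Q}$ and $\Gamma_i=\Gamma_{p_i}$, and assume that $p_i\notin\Gamma_j$ for $i\ne j$. Let $\pi\colon X\to\p^n$ be obtained by blowing up the points $p_i$, and then successively the strict transforms of $\Gamma_1,\dots,\Gamma_k$.

The lifts $\hat\sigma_i=\pi^{-1}\sigma_i\pi$ are pseudo-automorphisms of $X$, and the group $G$ that they generate is the free product $\langle\hat\sigma_1\rangle*\dots*\langle\hat\sigma_k\rangle$. Moreover:
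\begin{enumerate}
\item the non-trivial elements of finite order are the conjugates of the $\hat\sigma_i$, and have dynamical degree $1$;
\item the conjugates of $(\hat\sigma_i\hat\sigma_j)^m$, for $i\neq j$ and $m\ge1$, have infinite order and dynamical degree $1$;
\item all other non-trivial elements have dynamical degree $\ge 2$;
\item $G$ fixes pointwise the strict transform of $Q$.
\end{enumerate}
\end{theo}

The centres are the schemes used in \cite[\S2]{Bla13}; their equations are recalled below. Normality is not mentioned in \cite[Theorem~1]{Bla13}, but nothing is lost by stating it. For $k=1$ we do not need it, and for $k\ge2$ the conclusion fails for \emph{every} non-normal cubic (Remark~\ref{Rem:Normal}).

The free product was first obtained for smooth plane cubics, in \cite{Bla08}. The examples have since been studied by Cantat and Dujardin \cite{CD} for $n=2$, and by Kuznetsova \cite{Kuz22,Kuz26} for $n=3$. The proof in \cite{Bla13} lifts the involutions by a computation in charts and determines their matrices on the Picard group. It then carries four simultaneous assertions on $k$ coefficients through an induction, and treats the case of two generators by an eigenvalue computation.

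The proof given in Section~\ref{Sec:Main} follows only the degree. Since $\sigma_i$ fixes the base locus of $\sigma_j$, the drop $3\deg(\varphi)-\deg(\sigma_j\varphi)$ is unchanged when $\varphi$ is replaced by $\sigma_i\varphi$. The degrees $d_r$ of the successive products along a reduced word therefore satisfy
$$d_{r+1}=3d_r-3d_s+d_{s-1},$$
where $s$ is the position of the previous occurrence of the $(r+1)$-th letter. The free product structure and (1)--(3) follow from this formula in a few lines. For the lifting we keep Blanc's idea of changing the order of the blow-ups, and we prove the codimension estimate that it requires, which is only asserted in \cite{Bla13}.

\medskip

Bedford asked for a birational map of the plane that cannot be made conjugate to an automorphism of dynamical degree $>1$ by composing it with a linear map. The second theorem of \cite{Bla13}, which is independent of the first, provides one.

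\begin{theo}[Blanc]\label{Thm:Six}
Let $\chi$ be the birational map of $\p^2$ that extends the automorphism
$$(x,y)\mapsto\big(x+(y+x^3)^2,\ y+x^3\big)$$
of $\A^2$. There is no $\tau\in\Aut(\p^2)$ such that $\tau\chi$ is conjugate to an automorphism of a smooth projective surface.
\end{theo}

Blanc's proof, which D\'eserti \cite{Des} adapted to a map of degree $5$, resolves $\chi$ and follows the base-points of all iterates of $\tau\chi$. In Section~\ref{Sec:Six} we replace this analysis by two invariant sets that do not depend on $\tau$.

\section{The involutions, their lifts and the degrees of their products}\label{Sec:Main}

Take coordinates $(x_1:\dots:x_n:y)$ in which $p=(0:\dots:0:1)$. Then $Q$ has an equation $P=y^2P_1+yP_2+P_3$, where $P_i\in\C[x_1,\dots,x_n]$ is a form of degree $i$. Put
$$A=\partial P/\partial y=2yP_1+P_2,\qquad B=2P-yA=yP_2+2P_3.$$
The homography $y\mapsto -B/A=y-2P/A$ has trace zero and fixes the roots of $P$, so
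$$\sigma_{p,Q}=(x_1A:\dots:x_nA:-B).$$
As $Q$ is normal, $P$ is irreducible. Hence the scheme $\Gamma_p=\{P=A=0\}=\{A=B=0\}$ has codimension $2$, the map $\sigma_{p,Q}$ has degree $3$, and it is the identity on $Q\setminus\Gamma_p$.

Let $Y_p\subset\p^n\times\p^{n-1}$ be the blow-up of $p$, and let $e$ be a local equation of the exceptional divisor. As in the proof of \cite[Proposition~2.1]{Bla13}, the strict transforms of $Q$ and $\Gamma_p$ on $Y_p$ are the schemes
$$\tQ=\{P/e=0\},\qquad \tG_p=\{A/e=B/e^2=0\}.$$
(If $P_1$ divides $P_2$, for instance at a flex of a plane cubic, $\tG_p$ includes a component in the exceptional divisor. Otherwise it is the closure of $\Gamma_p\setminus\{p\}$.) We have $2P/e=y(A/e)+e(B/e^2)$, and $y,e$ have no common zero. So $\tG_p$ is a Cartier divisor on $\tQ$.

\begin{lemm}\label{Lem:One}
The map $\sigma_{p,Q}$ lifts to an automorphism of the blow-up of $Y_p$ along $\tG_p$.
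\end{lemm}

\begin{proof}
On $Y_p$, the components of $\sigma_{p,Q}$ generate the ideal
\begin{equation}\label{Eq:Ideal}
(eA,B)=e^2\cdot(A/e,\,B/e^2).
\end{equation}
The blow-up is thus the graph of the induced map $Y_p\dashrightarrow\p^n$. Since $\sigma_{p,Q}$ preserves the fibres of the morphism $Y_p\to\p^{n-1}$, it is also the graph of the induced involution $Y_p\dashrightarrow Y_p$. An involution acts on its graph by exchanging the two factors.
\end{proof}

We now take the notation and hypotheses of Theorem~\ref{Thm:Main}.

\begin{lemm}\label{Lem:Codim}
For $i\neq j$, the set $\Gamma_i\cap\Gamma_j$ has codimension $\ge3$ in $\p^n$.
\end{lemm}

\begin{proof}
By hypothesis, the line $L$ through $p_i$ and $p_j$ is transversal to $Q$ at these two points, hence also at the third. So $L$ misses $\Gamma_i\cap\Gamma_j$. Suppose that this set has a component $Z$ of dimension $n-2$. The projection $Z\to\p^{n-2}$ from $L$ is finite, hence \'etale at a general point $z$. This means that the projective tangent space $T_zZ$ is disjoint from $L$, so the two span $\p^n$. But $Q$ is normal, hence smooth at $z$, and the hyperplane $T_zQ$ contains $T_zZ$, $p_i$ and $p_j$. This is a contradiction.
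\end{proof}

Let $\Cl(X)$ be the group of Weil divisors of $X$ modulo rational equivalence. It does not change when a closed subset of codimension $\ge2$ is removed, so pseudo-automorphisms act on it, even if $X$ is singular. Let $H\in\Cl(X)$ be the pull-back of a hyperplane. Let $E_j$ and $F_j$ be the total transforms of the exceptional divisors associated to $p_j$ and $\Gamma_j$, and put $D_j=2E_j+F_j$.

\begin{prop}\label{Prop:Lift}
The $\hat\sigma_i$ are pseudo-automorphisms of $X$ that fix pointwise the strict transform of $Q$. They satisfy
$$\hat\sigma_i^*H=3H-D_i,\qquad \hat\sigma_i^*D_j=D_j\quad\text{for } j\ne i.$$
\end{prop}

\begin{proof}
Let $Y$ be the blow-up of $p_1,\dots,p_k$. The schemes $\tG_1,\dots,\tG_k$ are Cartier divisors on the hypersurface $\tQ\subset Y$. They have no embedded components and, by Lemma~\ref{Lem:Codim}, no common ones. If $\tQ=\{s=0\}$ and $\tG_j=\{s=a=0\}$ locally, the blow-up of $\tG_j$ is given by $us=va$, with $(u:v)\in\p^1$. The strict transform of $\tQ$ is the Cartier divisor $v=0$, which maps isomorphically onto $\tQ$, and the other centres are carried along unchanged. The same description therefore applies at every step, in whatever order the $\tG_j$ are blown up. In particular, each step adds at most one curve to each fibre over $Y$, so these fibres have dimension $\le1$.

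Let $X_i\to Y$ be obtained by blowing up all the $\tG_j$, starting with $\tG_i$. The order is irrelevant where the centres are disjoint, that is, outside a subset of $Y$ of codimension $\ge3$. By the bound on the fibres, $X\dashrightarrow X_i$ is an isomorphism outside subsets of codimension $\ge2$. We may thus replace $X$ by $X_i$.

Since $p_j\notin\Gamma_i$ for $j\neq i$, we can obtain $X_i$ from the variety of Lemma~\ref{Lem:One}, with $p=p_i$, by blowing up the $p_j$ and then the $\tG_j$, for $j\ne i$. Each centre is a subscheme of the strict transform of $Q$, on which the lift of $\sigma_i$ is the identity. So $\sigma_i$ lifts to an automorphism at each step, and preserves $E_j$ and $F_j$. Finally, by \eqref{Eq:Ideal}, the cubic forms defining $\sigma_i$ generate the ideal of $D_i$ on $X_i$, whence $\hat\sigma_i^*H=3H-D_i$.
\end{proof}

From now on we identify the elements of $G$ with birational maps of $\p^n$.

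\begin{prop}\label{Prop:Rec}
Let $a_1,a_2,\dots\in\{1,\dots,k\}$, with $a_{r+1}\ne a_r$ for all $r$. Put $d_0=1$, $d_r=\deg(\sigma_{a_r}\cdots\sigma_{a_1})$ and $\delta_r=d_r-d_{r-1}$.
\begin{enumerate}
\item[(i)] If $a_{r+1}\notin\{a_1,\dots,a_r\}$, then $d_{r+1}=3d_r$. Otherwise
\begin{equation}\label{Eq:Rec}
d_{r+1}=3d_r-3d_s+d_{s-1},
\end{equation}
where $s$ is the largest index $<r$ such that $a_s=a_{r+1}$.
\item[(ii)] We have $2=\delta_1\le\delta_2\le\cdots$. If $r\ge2$ and $a_{r+1}\ne a_{r-1}$, then $\delta_{r+1}\ge2\delta_r$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Each $\varphi\in G$ is a pseudo-automorphism, so $\varphi^*H$ is the class of the strict transform of a general hyperplane under $(\pi\varphi)^{-1}$. Thus $\deg(\varphi)=\deg(\pi_*\varphi^*H)$. By Proposition~\ref{Prop:Lift}, the number
$$b_j(\varphi):=3\deg(\varphi)-\deg(\sigma_j\varphi)=\deg(\pi_*\varphi^*D_j)$$
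satisfies $b_j(\sigma_i\varphi)=b_j(\varphi)$ for $i\neq j$. Take $j=a_{r+1}$. In the expression
$$3d_r-d_{r+1}=b_j(\sigma_{a_r}\cdots\sigma_{a_1})$$
we may then erase letters from the left until we meet $\sigma_j$. We are left with $b_j(\mathrm{id})=0$ in the first case, and with $b_j(\sigma_{a_s}\cdots\sigma_{a_1})=3d_s-d_{s-1}$ in the second.

(ii) Assume by induction that $2=\delta_1\le\dots\le\delta_r$. In the first case of (i), we have $\delta_{r+1}=2d_r\ge2\delta_r$. In the second, \eqref{Eq:Rec} reads
$$\delta_{r+1}=2(\delta_{s+1}+\dots+\delta_r)-\delta_s.$$
Since $\delta_s\le\delta_{s+1}$, this is at least $\delta_r$ if $s=r-1$, and at least $2\delta_r$ if $s<r-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Proposition~\ref{Prop:Lift} gives the lifting and (4). By Proposition~\ref{Prop:Rec}(ii), a non-empty reduced word has degree $>1$, so $G$ is the free product of the groups $\langle\hat\sigma_i\rangle$.

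A non-trivial element of $G$ is conjugate either to a generator or to a reduced word $\varphi=\sigma_{a_l}\cdots\sigma_{a_1}$ with $a_l\ne a_1$. In the second case, extend the sequence $(a_r)$ with period $l$. Then $\deg(\varphi^m)=d_{ml}>1$ for all $m\ge1$, so $\varphi$ has infinite order. This proves (1).

If $a_{r+1}=a_{r-1}$ for all $r\ge2$, then $\varphi$ is a power of some $\sigma_i\sigma_j$. The sequence $(d_r)$ starts with $1,3,9$, and \eqref{Eq:Rec}, with $s=r-1$, says that its third differences vanish. Hence $d_r=2r^2+1$, which proves (2).

Otherwise $a_{r+1}\neq a_{r-1}$ at least once in each period. Proposition~\ref{Prop:Rec}(ii) gives $\deg(\varphi^m)>\delta_{ml}\ge2^{m-1}\delta_1=2^m$, which proves (3).
\end{proof}

\begin{rema}
The recurrence also gives exact values. For $\sigma_3\sigma_2\sigma_1$ we have $s=r-2$, and the characteristic polynomial of \eqref{Eq:Rec} is $(x^2-1)(x^2-3x+1)$. The dynamical degree, being $>1$, is $\big(\frac{3+\sqrt5}{2}\big)^3=9+4\sqrt5$, as found in \cite{Bla13}.
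\end{rema}

The next remark is not part of the proof; it justifies the word ``normal'' in the statement.

\begin{rema}\label{Rem:Normal}
Drop normality, and assume only, as in \cite[\S2]{Bla13}, that the $\Gamma_i$ have codimension $2$. For $k=1$, the theorem reduces to Lemma~\ref{Lem:One}, whose proof is unchanged. We show that \emph{if $k\ge2$ and $Q$ is not normal, then $\hat\sigma_2$ contracts a divisor}. A nodal plane cubic is the simplest example.

The singular locus of $Q$ has a component $S$ of dimension $n-2$, which is a component of every $\Gamma_i$. As in Lemma~\ref{Lem:Codim}, it misses the line through $p_1$ and $p_2$. Choose affine coordinates $x_1,\dots,x_n$ in which $p_1,p_2$ are the points at infinity of the first two axes, and let $f$ be the equation of $Q$. Then $(x_3,\dots,x_n)$ maps $S$ dominantly to $\A^{n-2}$. For $i=1,2$, put $t_i=f/\partial_if$. The involution $\sigma_i$ replaces $x_i$ by $x_i-2t_i$, so $t_i\circ\sigma_i=-t_i$. Let $C_i$ be the cone over $S$ with vertex $p_i$. This hypersurface is not contained in $\Gamma_i$, so on its general ruling we have $f=c(x_i-a)^2$ with $c\neq0$, and $t_i=(x_i-a)/2$. Hence $\sigma_2$ contracts $C_2$ onto $S$, and $t_2$ has order $0$ along $C_2$.

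Above the generic point of $S$, only $\Gamma_1$ is blown up. So $X$ has a unique prime divisor $D$ mapping onto $S$, and $t_1$ has order $0$ along $D$. Near a general point of $D$, the variety $X$ is given by $f=t_1\partial_1f$, and is smooth because $\partial_1^2f\neq0$. If $\hat\sigma_2$ did not contract $C_2$, it would send it onto $D$, and $t_2$ would have order $0$ along $D$ too. Then $f,\partial_1f,\partial_2f$ would have the same order $m\ge1$ along $D$. Take an arc transversal to $D$ at a general point, on which $x_3,\dots,x_n$ are constant. On this arc $f'=x_1'\,\partial_1f+x_2'\,\partial_2f$. The left side has order $m-1$ and the right side has order $\ge m$, which is impossible.
\end{rema}

\section{The map of degree six}\label{Sec:Six}

\subsection{Points as valuations}
We identify a proper or infinitely near point of a smooth projective surface with the order of vanishing along the exceptional curve of its blow-up. The \emph{points} of the surface are then the divisorial valuations that are not curves on it. Birational maps act bijectively on divisorial valuations, by $\psi(w)(h)=w(h\circ\psi)$. For distinct points $v,w$, we write $v<w$ if $w$ is infinitely near to $v$. For any birational map $\psi$,
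\begin{equation}\label{Eq:Order}
\text{if $v<w$ and $v$ is not a base-point of $\psi$, then $\psi(v)<\psi(w)$.}
\end{equation}
Indeed, $v<w$ are still points of the minimal resolution of $\psi$, and birational morphisms preserve points and their order.

A point in the second neighbourhood of a proper point $o\in\p^2$ is \emph{satellite} if it lies on the strict transform of the exceptional curve of $o$, and \emph{free} otherwise. Let $\mathcal S$ (respectively $\mathcal F$) be the set of points equal or infinitely near to such a satellite (respectively free) point, for some $o$. These two sets are disjoint, and are preserved by local isomorphisms of $\p^2$.

\subsection{The action of $\chi$}
Blowing up twice above $(0:1:0)$ gives the successive charts $(x/y,1/y)$, $(x/y,1/x)$ and $(x^2/y,1/x)$. In the last one, the first exceptional curve is $x^2/y=0$. Let $p\in\mathcal S$ be the origin of this chart. Exchanging $x$ and $y$ gives a chart $(y^2/x,1/y)$ above $(1:0:0)$; let $q\in\mathcal F$ be its point $(1,0)$. These are the points $p_3,q_3$ of \cite[\S4]{Bla13}, and the idea of exploiting their different types comes from there.

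Put $t=y+x^3$, so that $\chi=(x+t^2,t)$. The local coordinates $1/y$ and $x/y^2-1$ at $q$ pull back to $1/t$ and $x/t^2$. For any divisorial valuation $w$ we thus have
\begin{align*}
w\ge p&\iff w(x)<0\ \text{ and }\ w(y)<2w(x),\\
\chi(w)\ge q&\iff w(t)<0\ \text{ and }\ 2w(t)<w(x).
\end{align*}
Let $C=\p^2\setminus\A^2$ be the line at infinity.

\begin{lemm}\label{Lem:Alt}
Every divisorial valuation $w$ with centre in $C$ satisfies $w\ge p$ or $\chi(w)\ge q$. Moreover, $p'=\chi^{-1}(q)$ satisfies $p<p'$ and $\chi(p')<\chi(p)$.
\end{lemm}

\begin{proof}
Since $\C[x,y]=\C[x,t]$, one of $w(x),w(t)$ is negative. If $w(x)<0$ and $3w(x)<w(t)$, then $w(y)=3w(x)$, so $w\ge p$. Otherwise we have $w(t)<0\le w(x)$ or $w(t)\le3w(x)<0$, so $\chi(w)\ge q$.

The valuation $p'$ takes the value $1$ on $1/t$ and $x/t^2$. Hence $p'(x)=p'(t)=-1$, and $p'$ falls in the first case. The valuation $p$ takes the value $1$ on $1/x$, on $x^2/y$ and on their sum $t/(xy)$. Hence $p(x)=-1$ and $p(y)=p(t)=-3$, and $p$ falls in the second case. In particular $p\ne p'$.
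\end{proof}

\begin{lemm}\label{Lem:Inv}
The map $\chi$ sends $\mathcal F$ into itself, the map $\chi^{-1}$ sends $\mathcal S$ into itself, and both restrictions preserve the order.
\end{lemm}

\begin{proof}
The inclusions hold above $\A^2$, where $\chi$ is an automorphism, and above $C$ by Lemma~\ref{Lem:Alt}.

The exceptional curve of a maximal base-point of $\chi$ is sent onto a curve of $\p^2$ contracted by $\chi^{-1}$, which can only be $C$. So every base-point of $\chi$ is $\le\chi^{-1}(C)$. Lemma~\ref{Lem:Alt} gives $\chi^{-1}(C)\ge p$, so no base-point of $\chi$ lies in $\mathcal F$. In the same way, every base-point of $\chi^{-1}$ is $\le\chi(C)$, and $\chi(C)\ge q$, so none lies in $\mathcal S$. We conclude by \eqref{Eq:Order}.
\end{proof}

\subsection{The conclusion}
The last step is a variant of the argument on persistent base-points in \cite[\S4]{Bla13} and \cite{BD}.

\begin{proof}[Proof of Theorem~\ref{Thm:Six}]
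Let $\varphi=\tau\chi$. As $\tau$ preserves $\mathcal S$, $\mathcal F$ and the order, Lemmas~\ref{Lem:Alt} and~\ref{Lem:Inv} give, for all $m\ge1$,
$$\varphi^{-m}(p)<\varphi^{-m}(p')\ \text{ in }\mathcal S,\qquad \varphi^m(p')<\varphi^m(p)\ \text{ in }\mathcal F.$$
Since $p\notin\mathcal F$, the valuations $\varphi^m(p)$, $m\in\mathbb Z$, are pairwise distinct.

Suppose that $g=\alpha\varphi\alpha^{-1}$ is an automorphism of a smooth projective surface. For large $m$, the point $\varphi^{-m}(p)$ is not a base-point of $\alpha$, and $\alpha(\varphi^m(p))$ is not a base-point of $\alpha^{-1}$. Starting from the first inequality, apply \eqref{Eq:Order} to $\alpha$, $g^{2m}$ and $\alpha^{-1}$ in turn. We get $\varphi^m(p)<\varphi^m(p')$, which contradicts the second inequality.
\end{proof}

\end{document}
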